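# Universal Quantum Supervised Machine Learning with Six Pulses on a Single Kerr-nonlinear Parametric Oscillator

Claude

*Autonomous unpublished manuscript*

## Abstract

Variational quantum models are usually made more accurate by adding qubits, photons, or layers. Mori *et al.* found numerically that one Kerr-nonlinear parametric oscillator (KPO) with twelve layers fits four test functions better than a six-qubit circuit. We prove that six layers of the same model, with 18 real parameters, approximate every continuous periodic function to every accuracy. The data are encoded once. The Kerr coefficient, the pulse duration, the initial coherent state, and the measured quadrature are all fixed. The underlying result is that six constant pulses approximate any unitary operator on the oscillator. We also determine the least mean squared error attainable by averaging a given number of single-copy measurements, and show that six layers approach it for every target. The results concern the ideal KPO Hamiltonian with drives of unrestricted size and precision.

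## I. Introduction

Variational circuits are a main route to supervised learning on quantum hardware [1]. The functions that a circuit can represent depend on how the data enter it [2], and repeated encoding makes even one qubit a universal approximator [3,4]. Error rates are now known for several qubit architectures [5–7]. For photonic circuits with Fock inputs [8], Xiao *et al.* [9] recently obtained the error $O((\min\{n,m-2\}L)^{-K})$ for periodic $C^K$ targets, using $n$ photons, $m$ modes, $L$ encoding layers, and a fixed observable. In all these results, the number of parameters diverges as the error tends to zero.

Mori, Nakaji, Matsuzaki, and Kawabata [10] proposed a different model. It encodes the input once in the phase of a coherent state and then drives a KPO with constant pulses. In their simulations, twelve pulses outperformed six qubits, and a larger coherent amplitude produced higher Fourier components. They noted that a suitable unitary and observable could produce a general Fourier series, but did not determine which unitaries the pulses provide.

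Existing control results address this question when the control sequence may grow. A Kerr term and Gaussian operations are universal [11], and Solovay–Kitaev theorems are available for bosonic gates [12]. Yuan *et al.* [13] used the photon blockade of Ref. [14] to obtain every unitary on finitely many levels with time-dependent drives. On $d$ levels, one can use $O(d^2)$ selective number-dependent arbitrary phase (SNAP) gates and displacements [15], or, for even $d$, $6d+1$ phase masks and Fourier transforms [16]. The closest constant-depth result is that of Nehoran, Slote, and Yuen [17]. It uses three queries to a diagonal oracle, inside a circuit whose size grows with the dimension and the accuracy.

Here we show that, for the model of Ref. [10], neither the circuit nor its parameter count has to grow. Six pulses on one mode suffice for every unitary, every continuous periodic target, and every accuracy. They also reach the smallest shot noise that the encoding permits for averaged measurements. Classical networks of fixed size can be universal when their activation functions are specially chosen [18]. To our knowledge, no such result was known for a variational quantum model.

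Sections II and III define the device and the learning task. Section IV proves the six-pulse theorem from four lemmas, and Sec. V derives its consequences for learning. Section VI discusses the limitations. The lemmas are proved in the appendices.

## II. KPO

We use the Hamiltonian of Ref. [10] on the full Fock space,

$$
H=\chi a^{\dagger2}a^2+\Delta\hat n-p(a^2+a^{\dagger2})+r(a+a^\dagger),\qquad \hat n=a^\dagger a. \tag{1}
$$

A *layer* is the unitary $e^{-i\tau H}$. The constants $\chi\ne0$ and $\tau>0$ are fixed, while $\Delta,p,r\in\mathbb R$ are chosen separately in each layer. We denote by $\mathcal V_D$ the set of products of $D$ layers, multiplied by arbitrary global phases. Complex conjugation in the Fock basis maps a layer to one with all coefficients negated, so we may assume $\chi>0$.

Let $X=(a+a^\dagger)/\sqrt2$ and $P=(a-a^\dagger)/(i\sqrt2)$. We write

$$
T_\gamma=e^{\gamma a^\dagger-\bar\gamma a},\qquad R_\phi=e^{-i\phi\hat n}
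$$

for displacements and rotations. Thus $R_\pi$ is the parity, and $R_{\pi/2}$ is the Fourier transform of position wave functions. A *SNAP gate* is any unitary diagonal in the Fock basis. A *mask* is an operator $e^{iF(X)}$ with $F$ real and $F'$ smooth and compactly supported. These gates serve only as intermediate steps in the proofs.

The measured quadrature is unbounded, so close states need not give close outputs. We therefore use the norms

$$
\|\psi\|_s=\|(\hat n+1)^s\psi\|,\qquad s\ge0,
$$

for which $\|X\psi\|,\|P\psi\|\le\sqrt2\|\psi\|_{1/2}$. A set of vectors is *tame* if it is bounded in each of these norms. It is then precompact in each of them. A unitary is *tame* if it and its inverse are bounded in each norm. Gaussian unitaries, SNAP gates, and masks are tame, and so are layers (Appendix A).

For a set $\mathcal A$ of tame unitaries, let $\overline{\mathcal A}$ consist of the tame unitaries $W$ such that

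$$
\inf_{V\in\mathcal A}\ \sup_{\psi\in\mathcal B}\|(V-W)\psi\|_{1/2}=0\quad\text{for every tame set }\mathcal B .
$$

Taking this closure twice adds nothing, and

$$
\overline{\mathcal A'}\;\overline{\mathcal A}\subset\overline{\mathcal A'\mathcal A}. \tag{2}
$$

To see Eq. (2), write $V'V-W'W=V'(V-W)+(V'-W')W$ and choose $V'$ before $V$. Also, for a quadrature $O$,

$$
\|(V^\dagger OV-W^\dagger OW)\psi\|\le\|O(V-W)\psi\|+\|(V-W)W^\dagger OW\psi\|. \tag{3}
$$

Hence, if $W\in\overline{\mathcal A}$, operators $V^\dagger OV$ with $V\in\mathcal A$ approximate $W^\dagger OW$ uniformly on any tame set.

## III. Quantum supervised machine learning with a KPO

In the model of Ref. [10], an input $x\in[-1,1]$ is encoded as

$$
|\psi_x\rangle=e^{-i\tilde\chi\hat n^2-i\pi x\hat n}|\alpha\rangle, \tag{4}
$$

where $|\alpha\rangle$ is a coherent state. We fix any $\alpha\neq0$ and $\tilde\chi\in\mathbb R$. These states form a tame set. The output is

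$$
f(x;\boldsymbol\theta)=\langle\psi_x|V^\dagger MV|\psi_x\rangle,\qquad M=a+a^\dagger, \tag{5}
$$

where $V\in\mathcal V_D$ and $\boldsymbol\theta$ lists its $3D$ parameters. Since $\psi_{-1}=\psi_1$, every output takes equal values at the two endpoints.

In an experiment, the prediction is the average of $\nu$ independent measurement outcomes. Suppose that one outcome has mean $f(x)$ and variance $\mathrm{Var}(x)$. For uniformly distributed inputs, the mean squared error against a real target $\tilde f$ is

$$
\mathcal R_\nu=\frac12\int_{-1}^1\left[(f(x)-\tilde f(x))^2+\frac{\mathrm{Var}(x)}{\nu}\right]dx. \tag{6}
$$

Fourier coefficients are defined by $f(x)=\sum_k f_ke^{i\pi kx}$.

## IV. Universality of six layers

**Theorem 1.** Let $\chi\ne0$, $\tau>0$, $D\ge6$, and $\eta>0$.

(a) For every unitary $U$ and every finite set of vectors, there is $V\in\mathcal V_D$ with $\|(V-U)\psi\|<\eta$ on that set.

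(b) For every bounded self-adjoint $A$ and every tame set $\mathcal B$, there is $V\in\mathcal V_D$ with $\|(V^\dagger MV-A)\psi\|<\eta$ on $\mathcal B$.

The first layer moves the state far from the origin. There, each of the next four layers acts as an arbitrary SNAP gate. The last layer either moves the state back or prepares the readout.

### A. Gates from a single layer

**Lemma 1.** The set $\overline{\mathcal V_1}$ contains the identity and $T_\xi R_\pi$ for every real $\xi$. For arbitrarily small $\sigma>0$, it also contains a Gaussian unitary $Q_\sigma$ with $Q_\sigma^\dagger XQ_\sigma=\sigma P$.

**Lemma 2.** Let $S$ be a SNAP gate and $m\ge2$. For all sufficiently large $\xi>0$, there are $V_\xi\in\mathcal V_1$ and a SNAP gate $S_\xi$ with the following properties. The gates $S_\xi$ and $S$ agree on $|0\rangle,\dots,|m\rangle$. For every $s$ there is $s'$ such that

$$
\|(T_\xi^\dagger V_\xi T_\xi-S_\xi)\psi\|_s\le o(1)\,\|\psi\|_{s'}\qquad(\xi\to\infty), \tag{7}
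$$

where $o(1)$ does not depend on $\psi$.

Thus three real parameters can set arbitrarily many phases. The reason is that successive finite differences of the spectrum vary at widely separated rates, so they can be adjusted one after another.

### B. Unitaries from four masks

**Lemma 3.** Every mask lies in the closure of the set of operators $T_\beta^\dagger ST_\beta$, with $\beta$ real and $S$ a SNAP gate.

**Lemma 4.** Let $\psi_1,\dots,\psi_d$ and $\varphi_1,\dots,\varphi_d$ be two orthonormal families, and let $\eta>0$. There are four masks and an angle $\delta$ such that

$$
W=e^{iF_4(X)}R_{-\pi/2}\,e^{iF_3(X)}R_\delta\,e^{iF_2(X)}R_{\pi/2}\,e^{iF_1(X)} \tag{8}
$$

satisfies $\|W\psi_j-\varphi_j\|<\eta$ for all $j$.

A random mask followed by a Fourier transform turns any orthonormal family into a speckle pattern with the same Gaussian statistics. The patterns of the two families therefore differ, approximately, by a rearrangement of positions. The two middle masks perform that rearrangement.

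### C. Proof of Theorem 1

Let $\mathcal C$ be the set of products $T_{\beta_4}S_4T_{\beta_3}\cdots S_1T_{\beta_0}$ of four SNAP gates and real displacements. It satisfies $R_\pi\mathcal C=\mathcal C=\mathcal CR_\pi$.

*Step 1: every $W$ of the form (8) lies in $\overline{\mathcal C}$.* Apply Lemma 3 to each mask and use Eq. (2). Between consecutive SNAP gates there is then an operator $T_\beta R_\phi T_{-\beta'}$. Up to a phase it equals $T_\gamma R_\phi$ for a complex $\gamma$, and hence has the form $R_{\phi'}T_{|\gamma|}R_{\phi''}$. The rotations can be absorbed into the neighboring SNAP gates.

*Step 2: five layers give $\mathcal C$ up to a displacement.* We show that

$$
\mathcal C\subset\overline{\mathcal W},\qquad \mathcal W=\{T_\xi V:\ \xi\in\mathbb R,\ V\in\mathcal V_5\}. \tag{9}
$$

Write $C\in\mathcal C$ as

$$
C=T_\beta\,(T_{c_4}S_4T_{c_4}^\dagger)\cdots(T_{c_1}S_1T_{c_1}^\dagger)
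$$

with real $\beta,c_j$. Apply Lemma 2 to $S_j$ at displacement $\xi+c_j$, obtaining a layer $V_j$ and a SNAP gate $S_j'$.

SNAP gates preserve every norm $\|\cdot\|_s$, and $\|(S_j-S_j')\psi\|_s\le(2/m)\|\psi\|_{s+1}$. Replacing all $S_j$ by $S_j'$ therefore changes $C$ by $O(1/m)$ on a given tame set, uniformly in $\xi$. Now fix $m$ and replace each $T_{c_j}S_j'T_{c_j}^\dagger$ by $T_\xi^\dagger V_jT_\xi$. By Eq. (7), as $\xi\to\infty$ the intermediate vectors remain bounded in each norm and the additional error vanishes.

Thus $C$ is approximated by the operators $T_{\beta-\xi}V_4V_3V_2V_1T_\xi$. Apply this conclusion to $CR_\pi$ and multiply on the right by $R_\pi$. The rightmost factor becomes $T_\xi R_\pi\in\overline{\mathcal V_1}$, which proves Eq. (9).

*Step 3: part (a).* We have $\mathcal C=R_\pi\mathcal C\subset\overline{R_\pi\mathcal W}$. Since $R_\pi T_\xi=T_{-\xi}R_\pi\in\overline{\mathcal V_1}$, it follows that $\overline{\mathcal C}\subset\overline{\mathcal V_6}$. Also $\overline{\mathcal V_6}\subset\overline{\mathcal V_D}$, because $\overline{\mathcal V_1}$ contains the identity. Lemma 4 with $\psi_j=|j-1\rangle$ and $\varphi_j=U|j-1\rangle$ now proves (a) for finitely many Fock states. Density of their span and unitarity give the general case.

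*Step 4: part (b).* Let $\Pi$ project onto the first $d$ Fock states. By precompactness, $(1-\Pi)\psi$ and $(A-\Pi A\Pi)\psi$ tend to zero uniformly on $\mathcal B$ as $d\to\infty$. Let $\psi_1,\dots,\psi_d$ be an orthonormal eigenbasis of $\Pi A\Pi$ on the range of $\Pi$, with eigenvalues $y_j$.

Choose unit vectors $\varphi_j$ supported in the position intervals $[2j,2j+1]$. Choose a real, smooth, compactly supported $G$ that equals $y_j$ on the $j$th interval and satisfies $|G|\le\|A\|$. Then $G(X)\varphi_j=y_j\varphi_j$. For large $d$, Lemma 4 gives $W_0$ of the form (8) with

$$
\|(W_0^\dagger G(X)W_0-A)\psi\|<\eta/3\qquad(\psi\in\mathcal B).
$$

Choose $\sigma$ from Lemma 1 so small that $\sqrt2\sigma\|PW_0\psi\|<\eta/3$ on $\mathcal B$. Put $W=e^{iF(X)}W_0$ with $F'=G/(\sqrt2\sigma)$. The new mask merges with the fourth, so $W$ still has the form (8). Moreover,

$$
\sqrt2\sigma\,W^\dagger PW=W_0^\dagger\big[G(X)+\sqrt2\sigma P\big]W_0 .
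$$

By Step 1 and Eqs. (9) and (3), there is $T_\xi V'\in\mathcal W$ for which $\sqrt2\sigma V'^\dagger PV'$ is within $\eta/6$ of this operator on $\mathcal B$. Here we used that $T_\xi$ commutes with $P$. Finally,

$$
\sqrt2\sigma\,V'^\dagger PV'=(Q_\sigma V')^\dagger M(Q_\sigma V'),\qquad Q_\sigma V'\in\overline{\mathcal V_D}.
$$

A second use of Eq. (3), with error $\eta/6$, completes the proof. ∎

## V. Results for supervised learning

### A. Approximation with 18 parameters

Let $c_n=\langle n|\psi_0\rangle$ and $w_n=|c_n|^2=e^{-|\alpha|^2}|\alpha|^{2n}/n!$. For $k\ge0$, define

$$
\lambda_k=\lambda_{-k}=\sum_{n\ge0}\frac{2w_nw_{n+k}}{w_n+w_{n+k}}\in(0,1]. \tag{10}
$$

For bounded self-adjoint $A$, the function $\langle\psi_x|A|\psi_x\rangle$ has Fourier coefficients

$$
f_k=\sum_{n\ge0}\bar c_{n+k}\,c_n\,A_{n+k,n}\qquad(k\ge0). \tag{11}
$$

Conversely, given a real trigonometric polynomial $f$, define a Hermitian matrix by

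$$
(A_f)_{n+k,n}=\frac{f_k}{\lambda_k}\,\frac{2c_{n+k}\bar c_n}{w_n+w_{n+k}}\qquad(k\ge0). \tag{12}
$$

It has finitely many nonzero diagonals, each with bounded entries, so $A_f$ is bounded. By Eq. (11), $\langle\psi_x|A_f|\psi_x\rangle=f(x)$.

**Theorem 2.** For every fixed $D\ge6$, the uniform closure of the outputs (5) is exactly the set of continuous real functions with $\tilde f(-1)=\tilde f(1)$. In particular, the outputs are dense in real $L^2[-1,1]$.

*Proof.* Theorem 1(b), applied to $A_f$, puts every real trigonometric polynomial in the closure. The Weierstrass theorem gives the remaining functions. Conversely, every output is continuous and has equal endpoint values. ∎

This covers all four targets of Ref. [10], the square wave in the $L^2$ sense, with half as many layers as were used there.

Appendix C of Ref. [10] encodes two variables in the state $e^{-i\tilde\chi\hat n^2}|x_1-ix_2\rangle$. The expectation values of finite Hermitian Fock matrices are then all the real polynomials in $x_1,x_2$, multiplied by $e^{-x_1^2-x_2^2}$. By the same proof, six layers approximate every continuous real function on every compact subset of $\mathbb R^2$.

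### B. Comparison with qubits

Consider $q$ qubits with $L$ encoding gates $e^{-ixG_l}$. Allow the Hermitian generators $G_l$, all intermediate unitaries, and the observable to be trained freely. Expanding each encoding gate spectrally shows that the output $f$ is a sum of at most $K=4^{qL}$ terms $ce^{i\omega x}$. We claim that

$$
\sup_{|x|\le1}\big|f(x)-|x|\big|\ge\frac1{2(K+1)^2}. \tag{13}
$$

Put $h=1/(K+1)$, and form the matrix of second differences $f(y+h)-2f(y)+f(y-h)$ at $y=(i-j)h$, for $0\le i,j\le K$. Its rank is at most $K$. The corresponding matrix for $|x|$ is $2h$ times the identity. Their difference has norm at least $2h$, and at most $4(K+1)$ times the uniform error. This proves Eq. (13).

The six-qubit benchmark of Ref. [10] has a fixed nonlinear encoding. Its outputs lie in a space of dimension at most $4^6$, so they are not dense either. Thus six KPO layers have an approximation property that no fixed-size qubit circuit of either kind possesses.

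### C. $\alpha$ and shot noise

By Theorem 2, the set of approximable functions does not depend on $\alpha\ne0$. The amplitude matters once the number of shots is finite.

**Theorem 3.** For every real $\tilde f\in L^2[-1,1]$, every $\nu\ge1$, and every $D\ge6$,

$$
\inf_{\boldsymbol\theta}\mathcal R_\nu=\sum_{k\in\mathbb Z}\frac{1-\lambda_k}{1+(\nu-1)\lambda_k}\,|\tilde f_k|^2. \tag{14}
$$

No measurement of $|\psi_x\rangle$ with real outcomes, repeated on $\nu$ copies and averaged, has a smaller error.

For $\nu=1$, the lower bound is an instance of Personick's optimal estimator [19]. Similar filter factors occur for fixed measurements in Ref. [20]. The new point is that 18 parameters and a fixed quadrature reach the bound.

*Proof.* Take a positive operator-valued measure $E(dy)$ with mean $f(x)$. Let $m_2$ be its second moment averaged over $x$. We may assume that $m_2$ is finite, since otherwise $\mathcal R_\nu$ is infinite.

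First suppose that the outcomes are bounded, and put $A=\int y\,E(dy)$. Then $\int y^2E(dy)\ge A^2$. The average input state is $\sum_nw_n|n\rangle\langle n|$. Applying Cauchy–Schwarz to Eq. (11) on each diagonal gives

$$
m_2\ge\sum_{l,n}\frac{w_l+w_n}{2}|A_{ln}|^2\ge\sum_k\frac{|f_k|^2}{\lambda_k}. \tag{15}
$$

For unbounded outcomes, clip them to a growing interval. Clipping does not increase $m_2$, and the means converge in $L^2$. Fatou's lemma then gives the same bound on $m_2$. Therefore

$$
\mathcal R_\nu\ge\sum_k\left[|f_k-\tilde f_k|^2+\frac{\lambda_k^{-1}-1}{\nu}|f_k|^2\right].
$$

Each term is minimized at

$$
f_k=\frac{\nu\lambda_k}{1+(\nu-1)\lambda_k}\tilde f_k, \tag{16}
$$

and the minima sum to the right side of Eq. (14).

For the upper bound, keep the coefficients (16) with $|k|\le K$ and set the others to zero. Measuring the resulting $A_f$ gives equality in Eq. (15). By Theorem 1(b), the KPO approximates both $\langle\psi_x|A_f|\psi_x\rangle$ and $\|A_f\psi_x\|^2$ uniformly in $x$. Letting $K\to\infty$ proves the theorem. ∎

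Equation (16) identifies $|\alpha|$ as a bandwidth. As $|\alpha|\to\infty$, the standardized Poisson histogram converges in $L^1$ to the normal density, by Stirling's formula and Scheffé's lemma. The harmonic mean in Eq. (10) is Lipschitz in both arguments. Hence, if $k/|\alpha|\to y\ge0$,

$$
\lambda_k\to e^{-y^2/8}\int\frac{e^{-z^2/2}}{\sqrt{2\pi}\,\cosh(yz/2)}\,dz .
$$

This limit decreases from 1 to 0, and the integral is of order $1/(1+y)$. The factor in Eq. (16) equals $1/2$ when $\lambda_k=1/(\nu+1)$. In the large-amplitude limit, the optimal model therefore passes frequencies up to $y_\nu|\alpha|$, where $y_\nu\sim\sqrt{8\ln\nu}$ for large $\nu$.

## VI. Conclusions and Discussion

We have shown that six constant pulses on one KPO approximate every unitary. The learning model of Mori *et al.* is therefore universal with 18 parameters, and its optimal finite-shot error is given by Eq. (14). The proof also shows that four SNAP gates with displacements approximate every unitary when arbitrarily many Fock levels are available.

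The cost of accuracy lies in the size and precision of the drives. There are $2^{\Omega(1/\eta)}$ periodic 1-Lipschitz functions, bounded by one, at mutual uniform distance greater than $2\eta$. Any model approximating them all needs $\Omega(1/\eta)$ parameter bits in the worst case. Parameter-count lower bounds such as those of Ref. [21] do not apply here, because they require the parameters to depend continuously on the target.

Our theorems concern the lossless Hamiltonian (1). In a real device, sufficiently strong drives invalidate the rotating-wave approximation. We have not shown that an optimizer can find the required parameters, or that six layers are necessary. The best accuracy under a bound on the drives remains open.

## Appendix A: Bounds on a layer and proof of Lemma 1

Let $K=\chi(\hat n+1)^2+B$, where $B$ is a symmetric polynomial in $a,a^\dagger$ of degree at most three, with coefficients bounded by $\Lambda\ge1$. On Schwartz vectors,

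$$
K^k=\chi^k(\hat n+1)^{2k}+B_k,
$$

where $B_k$ has degree at most $4k-1$ and coefficients $O(\Lambda^k)$. Young's inequality gives

$$
\|B_k\psi\|\le C\Lambda^k\|\psi\|_{2k-1/2}\le\tfrac12\chi^k\|\psi\|_{2k}+C'\Lambda^{4k^2}\|\psi\| .
$$

By the Kato–Rellich theorem [22], $K^k$ is essentially self-adjoint on Schwartz vectors, and its closure has the domain of $\hat n^{2k}$. Since it commutes with $e^{\pm i\tau K}$, we obtain

$$
\|e^{\pm i\tau K}\psi\|_{2k}\le C_k\Lambda^{4k^2}\|\psi\|_{2k}. \tag{A1}
$$

Interpolation covers the other norms, so layers are tame.

To prove Lemma 1, take $c\in\mathbb R$ and $\sigma>0$, and put

$$
b=\frac{\sigma^{-1/2}(X-\sqrt2c)+i\sigma^{1/2}P}{\sqrt2},\qquad H_\Omega=\Omega\,b^\dagger b+Y,\qquad Y=\chi a^{\dagger2}a^2 .
$$

Up to a constant, $H_\Omega$ has the form (1). We have $a=c+ub+vb^\dagger$ with $u,v=(\sigma^{1/2}\pm\sigma^{-1/2})/2$. In the eigenbasis $|m\rangle_b$ of $b^\dagger b$, the matrix $Y$ is banded, and normal ordering gives

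$$
Y_{mm}=\chi\kappa\,m(m-1)+\kappa'm+\kappa'',\qquad
\kappa=u^4+4u^2v^2+v^4=\frac{3\sigma^2+2+3\sigma^{-2}}8 .
$$

There are arbitrarily small $\sigma$ with $\tau\chi\kappa\in\pi\mathbb Z$. Fix one. Since $m(m-1)$ is even, the quadratic term contributes no phase.

The vector

$$
|m\rangle_b+\Omega^{-1}\sum_{l\ne m}\frac{Y_{lm}}{m-l}|l\rangle_b
$$

is mapped by $H_\Omega-\Omega m-Y_{mm}$ to a vector of norm $O(1/\Omega)$. Let $\Omega\to+\infty$ with $\tau(\Omega+\kappa')\equiv\phi\pmod{2\pi}$. The inequality $\|(e^{-i\tau H}-e^{-i\tau E})\psi\|\le\tau\|(H-E)\psi\|$ shows that

$$
V_\Omega=e^{i\tau\kappa''}e^{-i\tau H_\Omega}\ \longrightarrow\ e^{-i\phi b^\dagger b}
$$

on each basis vector, and hence strongly.

It remains to obtain convergence in $\|\cdot\|_{1/2}$. Since $Y\ge0$, energy conservation gives

$$
\langle b^\dagger b\rangle_{V_\Omega\psi}\le\langle b^\dagger b\rangle_\psi+\langle Y\rangle_\psi/\Omega. \tag{A2}
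$$

Take any sequence $\psi_\Omega$ in a tame set, and pass to a subsequence converging to $\psi$ in $\|\cdot\|_{1/2}$. Use the equivalent Hilbert norm $\langle b^\dagger b+1\rangle^{1/2}$. In that norm, $V_\Omega\psi_\Omega$ is bounded and converges weakly to $e^{-i\phi b^\dagger b}\psi$. By Eq. (A2), the upper limit of its norms is at most the norm of the limit, so it converges in norm. This proves uniform convergence on tame sets.

The choice $\phi=0$ gives the identity, and $\phi=\pi$ gives $T_{2c}R_\pi$. The choice $\phi=\pi/2$, $c=0$ gives $Q_\sigma$. ∎

## Appendix B: Proof of Lemma 2

### 1. The displaced Hamiltonian

We use the blockade drive of Refs. [13,14]. For a positive integer $N$ and $\omega>0$, set

$$
g=2\chi\xi,\qquad p=\chi\xi^2,\qquad\Delta=\omega-4\chi\xi^2,\qquad r=-\Delta\xi-gN .
$$

Substituting $a\to a+\xi$ in Eq. (1) shows that $T_\xi^\dagger HT_\xi$ equals, up to a constant,

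$$
K=\chi\hat n(\hat n-1)+\omega\hat n+gJ,\qquad J=a^\dagger(\hat n-N)+(\hat n-N)a. \tag{B1}
$$

The block spanned by $|0\rangle,\dots,|N\rangle$ is invariant. On it, $J$ is tridiagonal with entries of modulus at most $N^{3/2}$. We choose

$$
\epsilon_0=g^{-1/(2m)},\qquad N=\lfloor\epsilon_0^{-1/(4m)}\rfloor,\qquad \omega\in[g/\epsilon_0,\,2g/\epsilon_0],\qquad\epsilon=g/\omega. \tag{B2}
$$

Then $N$ grows like a positive power of $g$, while $\epsilon N^{4m}\le1$. Implied constants below may depend on $m,\chi,\tau$, and $s$.

Let $\mu_n(\epsilon)$ be the eigenvalue of $\hat n+\epsilon J$ on the block with $\mu_n(0)=n$. For complex $|\epsilon|<1/(4N^{3/2})$, the perturbation has norm below $1/2$. In that disk, $\mu_n$ is analytic and $|\mu_n-n|<1/2$.

### 2. The perturbation series

We claim that

$$
\mu_n(\epsilon)=\sum_{j\ge0}\mu^{(j)}(n)\,\epsilon^{2j}, \tag{B3}
$$

where $\mu^{(j)}$ is a polynomial of degree exactly $j+1$ whose leading coefficient $\ell_j$ does not depend on $N$.

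Let $\vartheta=z\,d/dz$. On polynomials of degree at most $N$, consider

$$
\vartheta-\epsilon z^{-1}\vartheta-\epsilon z(\vartheta-N)^2 .
$$

This tridiagonal operator has the same diagonal as $\hat n+\epsilon J$. The products of its opposite off-diagonal entries are also the same, namely $\epsilon^2(n+1)(n-N)^2$. The two operators therefore have the same eigenvalues.

Take an eigenpolynomial $\varphi=z^n+O(\epsilon)$ analytic in $\epsilon$, and put

$$
I=\vartheta\varphi/\varphi=n+\vartheta\log(z^{-n}\varphi).
$$

We regard $I$ as a formal series in $\epsilon$ whose coefficients are Laurent polynomials in $z$. Its $z^0$ term is $n$. With $u=\epsilon/z$ and $v=\epsilon z$, the eigenvalue equation reads $\mu_n=I-\Gamma$, where

$$
\Gamma=uI+v\big[(I-N)^2+\vartheta I\big].
$$

Writing $[\Gamma]_0$ for the $z^0$ term, we obtain

$$
I=n+\Gamma-[\Gamma]_0,\qquad\mu_n=n-[\Gamma]_0. \tag{B4}
$$

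The first equation determines $I$ recursively as a power series in $u,v$. By induction on $i+j$, the coefficient of $u^iv^j$ in $I$ or $\Gamma$ is a polynomial in $n$ of degree at most $j+1$. The terms containing $N$ or $\vartheta I$ do not contribute to that degree.

Let $c_{ij}$ be the coefficient of $n^{j+1}u^iv^j$ in $I$, and put $C=\sum c_{ij}u^iv^j$. Then

$$
c_{00}=1,\qquad c_{jj}=0\ \ (j\ge1),\qquad c_{ij}=[u^iv^j](uC+vC^2)\ \ (i\ne j).
$$

All $c_{ij}$ are nonnegative and independent of $N$. Moreover, $c_{0j}\ge c_{0,j-1}\ge1$, and $c_{ij}\ge c_{i-1,j}\ge1$ for $0<i<j$. The $z^0$ monomials are $u^jv^j=\epsilon^{2j}$. Hence Eq. (B4) gives Eq. (B3), with $\ell_0=1$ and

$$
\ell_j=-[u^jv^j](uC+vC^2)\le-c_{j-1,j}\le-1\qquad(j\ge1).
$$

This proves the claim. A related positivity property is explained by counting trees in Ref. [23].

Cauchy's estimate also gives $|\mu^{(j)}(n)|\le(16N^3)^j$ for $j\ge1$ and $0\le n\le N$.

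### 3. Setting the phases

Let $\nabla^k$ denote the $k$th forward difference in $n$ at $n=0$. With $g$ and $N$ fixed, define

$$
U_k(\omega)=\tau\omega\,\nabla^k\mu(g/\omega),\qquad1\le k\le m .
$$

We have $\nabla^k\mu^{(j)}=0$ for $j<k-1$, and $\nabla^k\mu^{(k-1)}=k!\,\ell_{k-1}$. Termwise differentiation and the Cauchy bound give

$$
U_k'(\omega)=\tau(3-2k)\,k!\,\ell_{k-1}\,\epsilon^{2k-2}\big[1+O(\epsilon^2N^{3k})\big].
$$

The relative error tends to zero. Throughout the window (B2), $U_k$ is therefore monotone, with slope bounded above and below in modulus by positive constants times $\epsilon_0^{2k-2}$.

Prescribe any values of $U_1,\dots,U_m$ modulo $2\pi$. Starting at $\omega=g/\epsilon_0$, increase $\omega$ until $U_m$ takes its prescribed value. Then do the same for $U_{m-1}$, and continue down to $U_1$. The step for $U_k$ has length $O(\epsilon_0^{2-2k})$, so it changes each previously adjusted value by $O(\epsilon_0^2)$. The total increase is $O(\epsilon_0^{2-2m})$, which is smaller than the window length $\epsilon_0^{-2m-1}$.

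Newton's formula

$$
\tau\omega(\mu_n-\mu_0)=\sum_{k=1}^n\binom nkU_k
$$

has integer coefficients and is triangular with unit diagonal. We can therefore give the phases $\tau\omega(\mu_n-\mu_0)$, for $1\le n\le m$, arbitrary values modulo $2\pi$, with error $O(\epsilon_0^2)$.

### 4. The error of the gate

On the block, put $K_t=\omega(\hat n+\epsilon J)+t\,\hat n(\hat n-1)$ for $0\le t\le\chi$. The diagonal part of $K_t/\omega$ has gaps of at least one. Its off-diagonal part has operator norm $O(\epsilon N^{3/2})$ with respect to each $\|\cdot\|_s$.

Expand the resolvent on circles of radius $1/2$ about the diagonal entries. The eigenprojections then satisfy

$$
E_n(t)=|n\rangle\langle n|+O(\epsilon N^{3/2})
$$

in each of these operator norms, uniformly in $n$ and $t$. By the Hellmann–Feynman formula, the eigenvalues of $K=K_\chi$ are

$$
e_n=\omega\mu_n+\int_0^\chi\mathrm{Tr}[E_n(t)\hat n(\hat n-1)]\,dt=\omega\mu_n+\chi n(n-1)+O(\epsilon N^{7/2}).
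$$

On the block we also have

$$
e^{-i\tau K}=\sum_{n\le N}e^{-i\tau e_n}|n\rangle\langle n|+O(\epsilon N^{5/2}).
$$

Both errors vanish, since $\epsilon N^8\le1$.

Choose $\omega$ as in Part 3, and choose a global phase, so that the diagonal entries with $n\le m$ converge to those of $S$. Let $S_\xi$ have the entries of $S$ for $n\le m$, the resulting entries for $m<n\le N$, and entries 1 for $n>N$. This proves Eq. (7) on the block.

For the component of $\psi$ above level $N$, use Eq. (A1) with $\Lambda=O(g^2)$ and $2k\ge s$. That component contributes at most

$$
Cg^{8k^2}N^{2k-s'}\|\psi\|_{s'}.
$$

Since $N$ grows like a positive power of $g$, the prefactor tends to zero for sufficiently large $s'$. ∎

## Appendix C: Proof of Lemma 3

Let

$$
S=\exp\!\Big[iF\Big(\frac{\hat n-\beta^2}{\sqrt2\beta}\Big)\Big],\qquad
W_\beta=T_\beta^\dagger ST_\beta=e^{iF(X_\beta)},\qquad X_\beta=X+\frac{\hat n}{\sqrt2\beta}.
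$$

As $\beta\to\infty$, $X_\beta\to X$ on the Schwartz space, which is a common core. Consequently $G(X_\beta)\to G(X)$ strongly for every bounded continuous $G$ (Theorems VIII.25 and VIII.20 of Ref. [22]). In particular, $W_\beta\to e^{iF(X)}$ strongly.

Put $\theta_\beta(y)=F(y+1/(\sqrt2\beta))-F(y)$. The relation $a\,G(\hat n)=G(\hat n+1)\,a$ gives

$$
W_\beta^\dagger aW_\beta=e^{i\theta_\beta(X_\beta)}a+\beta\big(e^{i\theta_\beta(X_\beta)}-1\big).
$$

Uniformly on $\mathbb R$, we have $\theta_\beta\to0$ and $\beta(e^{i\theta_\beta}-1)\to iF'/\sqrt2$. Hence

$$
aW_\beta\psi\to e^{iF(X)}\big(a+iF'(X)/\sqrt2\big)\psi=a\,e^{iF(X)}\psi .
$$

Both convergences are uniform on a tame set $\mathcal B$, because $\mathcal B$ and $a\mathcal B$ are precompact. The lemma follows from $\|\psi\|_{1/2}^2=\|\psi\|^2+\|a\psi\|^2$. ∎

## Appendix D: Proof of Lemma 4

The first part below is a vector-valued form of the Salem–Zygmund central limit theorem [24]. It leads to the standard representation of one-particle states by linear functions of Gaussian variables, an idea that, as we understand it, also underlies Ref. [17]. The last part adapts optical coordinate transformation by phase plates [25].

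We may use arbitrary measurable real $F_j$. Each is an almost-everywhere limit of smooth compactly supported functions, and the corresponding masks converge strongly.

### 1. Gaussian speckle

Regard $\Psi=(\psi_1,\dots,\psi_d)$ as an element of $L^2(\mathbb R;\mathbb C^d)$. For $h>0$, put

$$
v_l=h^{-1/2}\int_{lh}^{(l+1)h}\Psi(y)\,dy\quad(|l|\le h^{-2}),
$$

and set $v_l=0$ otherwise. Let $\Psi_h$ equal $h^{-1/2}v_l$ on the $l$th interval. As $h\to0$,

$$
\Psi_h\to\Psi,\qquad\sum_lv_lv_l^\dagger\to\mathbb 1_d,\qquad\max_l|v_l|\to0 .
$$

Summation by parts gives

$$
|1-e^{-is}|\,\Big\|\sum_lv_lv_l^\dagger e^{-ils}\Big\|\le2\|\Psi_h\|\,\|\Psi_h-\Psi_h(\cdot-h)\|\to0. \tag{D1}
$$

Let $\zeta$ multiply the $l$th interval by $\zeta_l$, where the $\zeta_l$ are independent and uniform on the unit circle. Then

$$
(R_{\pi/2}\zeta\Psi_h)(y)=\sqrt h\,E(hy)Z(hy),\qquad Z(t)=\sum_l\zeta_lv_le^{-ilt}.
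$$

Here $E$ is the Fourier transform of the indicator of $[0,1]$, so $\|E\|=1$.

Let $\gamma$ be the standard complex Gaussian measure on $\mathbb C^d$. The law of $Z(t)$ is independent of $t$, and all second moments without a complex conjugate vanish. By Eq. (D1) and the Lindeberg theorem, $(Z(t),Z(t'))$ converges in law to $\gamma\otimes\gamma$ whenever $t-t'\notin2\pi\mathbb Z$.

Let $I$ be a bounded interval and $B$ a Borel set with $\gamma(\partial B)=0$. Dominated convergence of the first two moments gives

$$
|\{t\in I:Z(t)\in B\}|\to|I|\,\gamma(B)\quad\text{in probability}. \tag{D2}
$$

### 2. Matching the two patterns

Fix $0<\epsilon<1$. Choose a compactly supported step function $e$ with $\|E-e\|<\epsilon$. Choose a finite-valued map $q:\mathbb C^d\to\mathbb C^d$ whose level sets have null boundaries and for which $\int|z-q(z)|^2d\gamma<\epsilon^2$.

We have $\mathbb E|Z|^2\le d$ and $\mathbb E|Z|^2\to d$. Together with convergence in law, this makes $|Z|^2$ uniformly integrable as $h\to0$. For small $h$, therefore,

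$$
\mathbb E\|EZ-e\,q(Z)\|^2\le(2d+8)\epsilon^2 .
$$

With probability at least $1/2$, the squared norm is at most twice this bound. By Eq. (D2), the measure of each nonzero level set of $e\,q(Z)$ converges in probability to a number that depends only on $e$ and $q$.

Repeat the construction for $\Phi=(\varphi_1,\dots,\varphi_d)$ with the same $e$ and $q$, obtaining $\zeta'$ and $Z'$. For small $h$, we can fix the phases so that both norm bounds hold and the corresponding nonzero level sets of $e\,q(Z)$ and $e\,q(Z')$ have measures as close as we wish.

For each of these two functions, approximate the level sets by disjoint finite unions of cells of a common fine grid. Discard cells until corresponding sets have equal cell counts, and match the remaining cells. The matching extends to a permutation of finitely many cells that carries $e\,q(Z)$ to within $\epsilon$ of $e\,q(Z')$.

Returning to the variable $y=t/h$, we obtain a unitary $\Sigma$ that permutes finitely many equal intervals by translations and satisfies

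$$
\|\Sigma R_{\pi/2}\zeta\Psi-R_{\pi/2}\zeta'\Phi\|=O(\sqrt d\,\epsilon). \tag{D3}
$$

### 3. Permuting intervals with two masks

Suppose that $\Sigma$ translates the interval $C_l$ by $s_l$. Include the rest of the line as $C_0$, with $s_0=0$. For small $\delta>0$, put $\kappa_l=s_l/\sin\delta$, and let $F_2(y)=\kappa_ly$ on $C_l$. The Weyl relations give

$$
R_\delta\,e^{i\kappa_lX}=e^{i\phi_l}\,e^{i\kappa_lX\cos\delta}\,e^{-is_lP}R_\delta
$$

for real constants $\phi_l$. The sets $C_l+s_l$ partition the line, so we may define

$$
F_3(y)=-\phi_l-\kappa_ly\cos\delta\qquad(y\in C_l+s_l).
$$

For every vector $\psi$,

$$
\big\|e^{iF_3(X)}R_\delta\,e^{iF_2(X)}\psi-\Sigma\psi\big\|\le\sum_l\|(R_\delta-1)\mathbf 1_{C_l}\psi\| .
$$

The sum is finite and tends to zero as $\delta\to0$. Finally, take $e^{iF_1(X)}=\zeta$ and $e^{iF_4(X)}=\overline{\zeta'}$. Equation (D3) proves the lemma on choosing first $\epsilon$ and then $\delta$ small. ∎
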